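# On the vacua of $N=4$ Supersymmetric Quantum Mechanics in $D=2$ and $D=3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-energy states of $N=4$ Supersymmetric Quantum Mechanics (SQM) with an arbitrary conformally flat metric are studied. Their density is shown to be determined by the Green function of one scalar Schrödinger operator in flat space. In three dimensions their number equals the magnetic flux, divided by $2\pi$, through the surface on which the potential vanishes. No condition at infinity is imposed, infinitely many monopoles are allowed, and the number is computed in every case. For potentials without singularities the distribution of the vacua in space is also found. In two dimensions it is governed by the Nevanlinna characteristic.

## 1. Introduction

In two and three dimensions the supercharges of $N=4$ SQM can be realized by $4\times4$ matrices. The bosonic motion has the metric $W\delta_{ij}$ and the potential $|U|^2/2W$. Berezovoj and Pashnev [1] showed that one sector obeys a scalar Schrödinger equation in flat space, with the energy as a coupling constant. This equation determines the positive levels. The vacua lie entirely in the other sector, and they are the subject of the present paper.

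In $D=3$ the function $U$ of [1] is constant. More generally, it can be any harmonic function, provided the magnetic field $\nabla U$ is added [2, 3]. We work in this generality. Let $S=\{x_j\}$ be a locally finite set, possibly empty or infinite. Let $U\not\equiv0$ be real and harmonic on $\Omega=\mathbb R^3\setminus S$, with
$$U=\frac{k_j}{2|x-x_j|}+O(1)\quad\text{near }x_j,\qquad k_j\in\mathbb Z\setminus\{0\}.$$
Put $k_j^\pm=\max(\pm k_j,0)$ and $K_\pm=\sum_jk_j^\pm\le\infty$. We call $U$ *Coulombic* if, for a constant $\alpha$,
$$U=\alpha+\sum_j\frac{k_j}{2|x-x_j|},\qquad \sum_j\frac{|k_j|}{1+|x_j|}<\infty .$$
The classical vacua form the surface $Z=\{U=0\}$. The flux through it, in units of $2\pi$, is
$$\Phi=\frac1{2\pi}\int_Z|\nabla U|\,dS .$$

**Theorem.** *For every such $U$ and every smooth $W>0$ on $\Omega$, the number $n$ of normalizable vacua is*
$$n=\Phi=\begin{cases}K_-,& U\text{ Coulombic},\ \alpha>0,\\ K_+,& U\text{ Coulombic},\ \alpha<0,\\ \min(K_+,K_-),& U\text{ Coulombic},\ \alpha=0,\\ \infty,& U\text{ not Coulombic}.\end{cases}\tag{1.1}$$
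*In particular, supersymmetry is spontaneously broken if and only if $U$ has no zero.*

This is a three-dimensional counterpart of the Aharonov–Casher theorem [4].

The case of finite $S$ and $\alpha\neq0$ is known. It follows from the extensions of the Callias index theorem [5] to singular monopoles by Moore, Royston and Van den Bleeken [6] and by Yoshino [7]. Explicit modes are constructed in [8]. These index theorems need finitely many singularities, bounded fields at infinity and a gap in the spectrum. For $\alpha=0$ the gap closes. In that case van Baal [9] found one mode for $k$ parallel dipoles, expected $k$ modes, and left non-parallel dipoles open. Formula (1.1) settles both questions.

In $D=2$ the function $U(z)$ is holomorphic. A polynomial $U$ gives $\deg U$ vacua [10]. Arai [11] found infinitely many for an exponential, and Ogurisu [12] extended this example. We obtain a quantitative law, (2.10), for every nonconstant entire $U$.

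The proofs use three earlier ideas. The heat kernel identity of Section 2 is a form of the divergence identity of Callias and Weinberg [5]. For calorons, the ADHM–Nahm construction expresses zero-mode densities as Laplacians and relates them to the abelian charge distribution [13]. Section 3 uses Bogomolny's completion of squares and Hitchin's scattering equation along straight lines [14]. The main new step is the two-sided bound (3.7) on the regular part of the Green function, which replaces all conditions at infinity.

Section 2 treats $D=2$ and the facts common to both dimensions. Section 3 derives the bound, and Section 4 proves (1.1) and the distribution law in $D=3$. Section 5 gives examples. The letter $C$ denotes constants that may depend on $U$.

## 2. Vacua of two-dimensional SQM

Let $U=R'(z)$ be a nonconstant entire function, where $R$ is the superpotential. Up to phase conventions, the supercharges of [1] are built from
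$$\mathcal D=-i\sigma_1\partial_1-i\sigma_2\partial_2+\sigma_3\operatorname{Re}U+i\operatorname{Im}U .$$
The Cauchy–Riemann equations give
$$\mathcal D^\dagger\mathcal D=L\equiv-\nabla^2+|U|^2,\qquad \mathcal D\mathcal D^\dagger=L+(\text{a traceless matrix function}).\tag{2.1}$$
Everything up to (2.5) will also apply in $D=3$, where $\nabla$ is a covariant derivative.

Define $\mathcal D$ on smooth compactly supported spinors, and let $Q$ be its closure as a map from $L^2(W\,d^Dx)$ to $L^2(d^Dx)$. The Hamiltonian on the sum of these spaces is
$$H=\tfrac12\,Q^*Q\oplus\tfrac12\,QQ^* .$$
The four real supercharges are $2^{-1/2}(Q\tau_\mu+\text{h.c.})$, with $\tau_\mu=(1,i\sigma_a)$. This fixes the self-adjoint extension whenever there is a choice. The stationary equation in the first sector is $(L-2EW)\phi=0$, the flat equation of [1].

If $Q\phi=0$, then (2.1) gives $\nabla\phi=0$ and $U\phi=0$, so $\phi=0$. The space of vacua is therefore
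$$\ker Q^*=\{\chi\in L^2(d^Dx):\ \mathcal D^\dagger\chi=0\}.\tag{2.2}$$
It does not depend on $W$, and from now on we put $W=1$. For an orthonormal basis $\chi_a$ of (2.2), define
$$\rho(x)=\sum_a|\chi_a(x)|^2,\qquad n(r)=\int_{|x|<r}\rho\,d^Dx,\qquad n=n(\infty).$$

Let $p_s(x,y)$ be the kernel of $e^{-sL}$, with $L$ the Friedrichs extension, and put $p_s(x)=p_s(x,x)$. Let $q_s(x)$ be the spin trace of the diagonal of $e^{-sQQ^*}$. These kernels are smooth. Take the spin trace of $QQ^*e^{-sQQ^*}=Qe^{-sL}Q^*$. Since the matrices $\sigma_a$ and $1$ are orthogonal under the trace,
$$-\partial_sq_s(x)=2\big(\nabla_x\cdot\overline\nabla_y+|U|^2\big)p_s(x,y)\big|_{y=x}.$$
The heat equation in each variable gives
$$\Delta p_s(x)=(\nabla_x+\overline\nabla_y)^2p_s(x,y)\big|_{y=x}=2\big(\partial_s+|U|^2+\nabla_x\cdot\overline\nabla_y\big)p_s(x,y)\big|_{y=x}.$$
Hence
$$\partial_s(q_s-2p_s)=-\Delta p_s .\tag{2.3}$$

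The usual small-$s$ expansion of the heat kernel holds uniformly on compact sets. By finite propagation speed for the wave equation, it does not depend on the behaviour of the operator elsewhere [15]. By (2.1), its first two terms cancel in $q_s-2p_s$. The spectral theorem gives the limits at large $s$. Thus
$$q_s-2p_s=O(s^{2-D/2})\ \ (s\to0),\qquad q_s\downarrow\rho,\ \ p_s\downarrow0\ \ (s\to\infty).\tag{2.4}$$
Integrating (2.3), we obtain, in the sense of distributions,
$$\rho=-\lim_{t\to0}\Delta\int_t^{1/t}p_s\,ds .\tag{2.5}$$

We return to $D=2$. The Green function $G=\int_0^\infty p_s\,ds$ is the increasing limit of the Dirichlet Green functions $G_m$ of $L$ on large discs. Let $K_0$ be the modified Bessel function. As a function of $x$, the positive function $K_0(|R(x)-R(y)|)/2\pi$ is mapped by $L$ to a sum of delta functions that includes $\delta_y$. The maximum principle gives
$$G(x,y)\le\frac1{2\pi}K_0(|R(x)-R(y)|).\tag{2.6}$$
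By (2.6) and the parabolic Harnack inequality, $\int_1^\infty p_s(x,y)\,ds$ converges locally uniformly. We may therefore define the continuous function
$$\Lambda(y)=4\pi\int_0^\infty\Big(\frac{e^{-s}}{4\pi s}-p_s(y)\Big)ds .$$
It is the regular part of the Green function: as $x\to y$,
$$G(x,y)=\frac{K_0(|x-y|)}{2\pi}-\frac{\Lambda(y)}{4\pi}+o(1).$$
By (2.5), $\Delta\Lambda=4\pi\rho$. Writing $\langle\cdot\rangle_r$ for the mean over $|y|=r$, we get
$$\int_0^r\frac{n(s)}s\,ds=\tfrac12\big(\langle\Lambda\rangle_r-\Lambda(0)\big).\tag{2.7}$$

We first bound $\Lambda$ from below. Letting $x\to y$ in (2.6) gives $\Lambda\ge2\log|U|$. A second bound is needed where $U$ is small.

Choose a closed disc $|x-z_0|\le2a$ free of zeros of $U$, and take $y$ outside it. Green's formula gives $\int|U|^2G_m(x,y)\,d^2x\le1$, and $G_m(\cdot,y)$ is subharmonic in this disc. So $G_m\le C$ for $|x-z_0|\le a$, uniformly in $m$ and $y$. By the maximum principle, $G\le C+G_{\rm ext}$ outside this smaller disc, where $G_{\rm ext}$ is the Green function of $-\Delta$ on its exterior. As $x\to y$,
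$$2\pi G_{\rm ext}=-\log|x-y|+\log\frac{|y-z_0|^2-a^2}{a}+o(1).$$
Therefore $\Lambda\ge-4\log|y|-C$ for large $|y|$. Together the two bounds give
$$\Lambda(y)\ge2\log^+|U(y)|-4\log|y|-C .\tag{2.8}$$

For the upper bound, let $\delta\le1$, let $M$ be the maximum of $|U|$ on the disc $B(y,\delta)$, and put $t=\min(\delta,1/M)$. Then $G$ exceeds the Dirichlet Green function of $-\Delta+t^{-2}$ on $B(y,t)$. By scaling,
$$\Lambda(y)\le-2\log t+C\le2\log^+M-2\log\delta+C .\tag{2.9}$$

Let $T=T(r)=\langle\log^+|U|\rangle_r$ be the Nevanlinna characteristic of $U$. Borel's lemma [16] says that a continuous, nondecreasing, unbounded function $f$ satisfies $f(r+f(r)^{-2})\le f(r)+1$ outside a set of finite length. Apply it to $T$, and take $\delta=T^{-3}$.

The Poisson integral $P$ of $\log^+|U|$ over the circle of radius $r+T^{-2}$ is positive and majorizes $\log^+|U|$ inside. Its mean on $|y|=r$ is at most $T+1$. For large $r$, Harnack's inequality gives $\log^+M\le(1+3/T)P(y)$ on this circle. Averaging (2.8) and (2.9) and using (2.7), we conclude that
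$$-2\log r-C\ \le\ \int_0^r\frac{n(s)}s\,ds-T(r)\ \le\ 3\log T(r)+C .\tag{2.10}$$
The lower bound holds for all large $r$, and the upper bound outside a set of finite length. For transcendental $U$ one has $T(r)/\log r\to\infty$, so both errors are $o(T)$.

## 3. Hamiltonian and Green function in $D=3$

Let $U$ be as in the Introduction. Since the $k_j$ are integers, there is a Hermitian line bundle on $\Omega$ with a connection $\nabla_i=\partial_i-iA_i$ such that $\operatorname{curl}A=\nabla U$. It is unique up to gauge transformations. The model of [2, 3] is given by the construction of Section 2 with
$$\mathcal D=-i\sigma\cdot\nabla+iU,\qquad \mathcal D^\dagger\mathcal D=L=-\nabla^2+U^2,\qquad \mathcal D\mathcal D^\dagger=L-2\sigma\cdot\nabla U .$$
For constant $U$, it reduces to the model of [1] after the wavefunctions are rescaled by powers of $W$.

Define
$$\Lambda(y)=4\pi\int_0^\infty\big((4\pi s)^{-3/2}-p_s(y)\big)\,ds .$$
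The integral converges locally uniformly in $\Omega$, by the small-$s$ expansion and the diamagnetic inequality $|p_s(x,y)|\le(4\pi s)^{-3/2}$. By (2.5),
$$\Delta\Lambda=4\pi\rho\quad\text{on }\Omega .\tag{3.1}$$

In the rest of this section we fix $y\in\Omega$, put $r=|x-y|$, and use the radial gauge $(x-y)\cdot A=0$ near $y$. In this gauge, for $s\le1$ and $x$ near $y$,
$$p_s(x,y)=(4\pi s)^{-3/2}e^{-r^2/4s}+O(s^{-1/2}).$$
Dominated convergence then gives
$$G(x,y)=\frac1{4\pi r}-\frac{\Lambda(y)}{4\pi}+o(1).\tag{3.2}$$

**A variational formula.** Let $\mathcal H$ be the completion of the smooth scalar sections with compact support in $\Omega$, with respect to
$$\mathcal E(v)=\int(|\nabla v|^2+U^2|v|^2)\,d^3x .$$
The inequalities of Kato and Hardy give $\int|v|^2r^{-2}\le4\mathcal E(v)$. A point has zero capacity, so sections supported away from $y$ are dense in $\mathcal H$.

Put $g_0=\eta_0(r)/4\pi r$, where $\eta_0$ is a smooth cutoff with small support, equal to $1$ near $r=0$. In the radial gauge, $Lg_0=\delta_y+h$, where $h=O(1/r)$ has compact support. In particular $h\in L^2$. Let $m\to0$ in the identity
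$$(L+m^2)^{-1}(\cdot,y)=g_0-(L+m^2)^{-1}(h+m^2g_0).$$
This gives $G(\cdot,y)=g_0+u$, where $u\in\mathcal H$ solves $\mathcal E(u,v)=-(h,v)$ for all $v\in\mathcal H$. By elliptic regularity $u\in H^2_{\rm loc}$, so $u$ is continuous. By (3.2), $u(y)=-\Lambda(y)/4\pi$.

Let $\epsilon=\pm1$, and let $(e_1,e_2,e_r)$ be a local oriented orthonormal frame with $e_r$ radial. Define
$$a=\nabla_r+\frac1r+\epsilon U,\qquad b=\nabla_{e_1}-i\epsilon\nabla_{e_2},\qquad \mathcal B(g)=\int(|ag|^2+|bg|^2)\,d^3x .$$
A rotation of the frame changes $b$ only by a phase. The functional $\mathcal B$ is finite at $g_0$. By Hardy's inequality it is continuous on $g_0+\mathcal H$.

The operator $\nabla_r+1/r$ is antisymmetric, and the magnetic field normal to the sphere $r=\text{const}$ is $\partial_rU$. Hence
$$a^\dagger a=-\Big(\nabla_r+\frac1r\Big)^2+U^2-\epsilon\,\partial_rU,\qquad b^\dagger b=-\nabla_\perp^2+\epsilon\,\partial_rU ,$$
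where $\nabla^2_\perp$ is the covariant Laplacian of the sphere. Thus $a^\dagger a+b^\dagger b=L$ away from $y$. It follows that
$$\mathcal B(g_0+v)=\mathcal B(g_0)+2\operatorname{Re}(h,v)+\mathcal E(v),$$
first for $v$ supported away from $y$, and then for all $v\in\mathcal H$. The minimum is attained at $v=u$ and equals $\mathcal B(g_0)+(h,u)$.

To evaluate it, integrate by parts in $\mathcal B(g_0)$. With $f=rg_0$, the only boundary term is $-\int_{S^2}\bar f(\partial_r+\epsilon U)f\,d\omega$ at $r=0$. So
$$\mathcal B(g_0)=(g_0,h)-\frac{\epsilon U(y)}{4\pi}.$$
Pairing $Lg_0=\delta_y+h$ with $u\in H^2_{\rm loc}$, and using $Lu=-h$, gives
$$u(y)+(h,u)=-(g_0,h).$$
These two relations yield
$$\Lambda(y)-\epsilon U(y)=4\pi\min_{g\in g_0+\mathcal H}\mathcal B(g).\tag{3.3}$$
Since both signs of $\epsilon$ are allowed,
$$\Lambda\ge|U| .\tag{3.4}$$

**Trial functions.** Remove from $\mathbb R^3$ the rays that start at the points $x_j$ and point away from $y$. The remaining set is open and star-shaped, so the radial gauge extends to all of it. There, put
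$$I(x)=\int_{[y,x]}U\,dl=r\int_0^1U\big(y+s(x-y)\big)\,ds .$$
The formula for the potential in the radial gauge reads
$$A=\int_0^1s\,(\nabla U)\big(y+s(x-y)\big)\,ds\times(x-y)=\nabla I\times e_r .$$
In components, $A_{e_1}=\partial_{e_2}I$ and $A_{e_2}=-\partial_{e_1}I$. Also $\partial_rI=U$. Substitution shows that both $a$ and $b$ annihilate $e^{-\epsilon I}/r$. For a real function $\eta$ we therefore have
$$4\pi\,\mathcal B\Big(\frac{\eta\,e^{-\epsilon I}}{4\pi r}\Big)=\frac1{4\pi}\int e^{-2\epsilon I}\,\frac{|\nabla\eta|^2}{r^2}\,d^3x .\tag{3.5}$$

Take a ball of radius $\ell$ whose centre is at distance $c<\ell$ from $y$. Let $\Gamma(x,y)$ be its Dirichlet Green function for $-\Delta$, and choose $\eta=4\pi r\,\Gamma$, extended by zero. Inside the ball, $\operatorname{div}(r^{-2}\nabla\eta)=0$ away from $y$, and
$$\eta(y)=1,\qquad \partial_r\eta\big|_{r=0}=-\frac{\ell}{\ell^2-c^2}.$$
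Integration by parts gives $\int r^{-2}|\nabla\eta|^2=4\pi\ell/(\ell^2-c^2)$.

It remains to make the trial function admissible. Near $y$ it differs from $g_0$ by a Lipschitz function. The removed rays meet the closed ball in finitely many segments, which have zero capacity. So there are cutoffs $0\le\zeta_m\le1$ that vanish near these segments and equal $1$ near $y$, with $\zeta_m\to1$ almost everywhere and $\int|\nabla\zeta_m|^2\to0$. With $\zeta_m\eta$ in place of $\eta$, the trial function lies in $g_0+\mathcal H$.

Using (3.3) and (3.5), and letting $m\to\infty$, we obtain
$$\epsilon I\ge-M\ \text{ in the ball}\quad\Longrightarrow\quad\Lambda(y)-\epsilon U(y)\le\frac{e^{2M}\,\ell}{\ell^2-c^2}.\tag{3.6}$$
On a ball centred at $y$ that does not meet $Z$, the sign of $U$ is constant and we may take $M=0$. Together with (3.4), this gives
$$0\le\Lambda(y)-|U(y)|\le\frac1{\operatorname{dist}(y,Z)} .\tag{3.7}$$

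## 4. Number and distribution of the vacua in $D=3$

Let $\nu$ be the measure $|\nabla U|\,dS/2\pi$ on $Z$, so that $\nu(\mathbb R^3)=\Phi$. The normal derivative of $|U|$ jumps by $2|\nabla U|$ across $Z$. The critical points of $U$ form an analytic set of dimension at most one, which is polar and carries no mass of $\Delta|U|$. So $\Delta|U|=4\pi\nu$ on $\Omega$.

Near each $x_j$, the function $\Lambda-|U|$ is bounded by (3.7) and subharmonic by (3.1). It therefore extends subharmonically across $x_j$, with no point mass. Put $\kappa_\pm=\sum_jk_j^\pm\delta_{x_j}$, and let $(X,\mu)$ stand for either of the pairs
$$(\Lambda,\ \rho\,d^3x),\qquad(|U|,\ \nu).$$
For both pairs we have, on all of $\mathbb R^3$,
$$|U|\le X\le\Lambda,\qquad\Delta(X\pm U)=4\pi(\mu-\kappa_\pm).\tag{4.1}$$
To prove (1.1), we show that the total mass of $\mu$ equals its right-hand side. Relations (3.6) and (4.1) are symmetric under $U\to-U$.

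**The finite cases.** Suppose that the right-hand side of (1.1) is finite. By symmetry, we may assume that $K_-<\infty$ and that either $\alpha>0$, or $\alpha=0$ and $K_+\ge K_-$. Then
$$U(x)\ge-C|x|^{-2}\quad\text{for large }|x|.$$
For $\alpha>0$ this is clear. For $\alpha=0$, keep finitely many positive monopoles of total charge at least $K_-$ and drop the others.

Apply (3.6) with $\epsilon=1$ to the ball with centre $2y$ and radius $7|y|/4$. On this ball $|x|\ge|y|/4$, so $M=O(1/|y|)$. As $y\to\infty$, we get
$$0\le\Lambda-U\le\frac{28/33+o(1)}{|y|},\qquad0\le|U|-U\le\frac{2C}{|y|^2}.\tag{4.2}$$

Let $w(r)$ be the mean of $X-U$ over the sphere $|y|=r$, and let $B_r$ be the ball it bounds. By (4.1),
$$r^2w'(r)=\mu(B_r)-K_-$$
for almost all large $r$. Now $w\ge0$, $w\to0$, and $\mu(B_r)$ is nondecreasing. It follows that $\mu(\mathbb R^3)\le K_-$ and
$$rw(r)\to K_--\mu(\mathbb R^3).$$
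By (4.2), $\Phi=K_-$ and $0\le K_--n\le28/33$. Since $n$ is an integer, $n=K_-$.

**The infinite cases.** We show that if $\mu$ has finite mass, then the right-hand side of (1.1) is finite. Write $V_\mu=\mu*|x|^{-1}$. By (4.1), the functions $F_\pm=X\pm U+V_\mu$ are nonnegative and superharmonic on $\mathbb R^3$, with $\Delta F_\pm=-4\pi\kappa_\pm$. By the Riesz decomposition and Liouville's theorem [16],
$$F_\pm=c_\pm+\sum_j\frac{k_j^\pm}{|x-x_j|},\qquad c_\pm\ge0,$$
and both sums converge. Hence $U=(F_+-F_-)/2$ is Coulombic, with $\alpha=(c_+-c_-)/2$. Moreover,
$$\min(F_+,F_-)-V_\mu=X-|U|\le\Lambda-|U| .\tag{4.3}$$

It is enough to prove that $c_\pm=0$ and $K_\pm<\infty$ for at least one sign. For the lower sign, this gives $\alpha\ge0$ and $K_-<\infty$, which is a finite case of (1.1). The upper sign is symmetric.

Suppose that this fails for both signs. On a ball $B_R$,
$$F_\pm\ge c_\pm+\sum_j\frac{k_j^\pm}{R+|x_j|},\tag{4.4}$$
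so $R\inf_{B_R}F_\pm\to\infty$ as $R\to\infty$. Put $J_\pm(y)=\sum_jk_j^\pm|y-x_j|^{-2}$.

The average of $|y-x|^{-2}$ over $y\in B_R$ is at most $C/[R(R+|x|)]$. By (4.4), the average of $J_\pm$ is then at most $CR^{-1}\inf_{B_R}F_\pm$. The average of $V_\mu$ is at most $C/R$. By Markov's inequality, there is a point $y\in B_R\cap\Omega$ with
$$J_+(y)\le\frac{C_1F_+(y)}R,\qquad J_-(y)\le\frac{C_1F_-(y)}R,\qquad V_\mu(y)\le\frac{C_1}R,\tag{4.5}$$
where $C_1$ does not depend on $R$.

By symmetry, assume $F\equiv F_-(y)\le F_+(y)$, and put $\delta=2/F$. Since $RF\to\infty$, we have $\delta/R\to0$. By (4.5), every negative monopole satisfies $|y-x_j|^2\ge R/(C_1F)$. For large $R$, this gives $|y-x_j|\ge2\delta$. Estimating the sums term by term, we find for $x\in B(y,\delta)$ that
$$F_-(x)\le F+2\delta J_-(y)\le F\Big(1+\frac{2C_1\delta}R\Big),$$
$$F_+(x)\ge F_+(y)-\delta J_+(y)\ge F\Big(1-\frac{C_1\delta}R\Big).$$
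So $U\ge-3C_1/R$ on this ball, and (3.6) applies with $\epsilon=1$, $c=0$ and $M=3C_1\delta/R\to0$. Since $U(y)\geq0$, relations (4.3) and (4.5) give
$$F-\frac{C_1}R\le\frac{1+o(1)}\delta=\Big(\frac12+o(1)\Big)F .$$
This contradicts $RF\to\infty$, and (1.1) is proved.

Finally, if $U$ has a zero, it changes sign by the maximum principle. Then $|U|$ is not harmonic, and $\Phi>0$. If $U$ has no zero, then $\Phi=0$. This proves the criterion for supersymmetry breaking.

**Distribution.** Now let $S$ be empty and $U$ nonconstant, so that $n=\infty$. Put $\Phi(r)=\nu(B_r)$, and let
$$m(r)=\langle|U|\rangle_r=|U(0)|+\int_0^r\frac{\Phi(s)}{s^2}\,ds ,$$
where $\langle\cdot\rangle_r$ is the spherical mean. The function $m$ is nondecreasing, and it is unbounded by Liouville's theorem. By (4.1),
$$\int_0^r\frac{n(s)-\Phi(s)}{s^2}\,ds=\langle\Lambda-|U|\rangle_r-\big(\Lambda(0)-|U(0)|\big).$$

Let $\beta(y)$ be the maximum of $|\nabla U|$ on $B(y,\delta)$. Apply (3.6) to the ball centred at $y$ with radius $\min(\delta,\beta^{-1/2})$, choosing $\epsilon$ so that $\epsilon U(y)=|U(y)|$. We may take $M=1/2$, so
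$$\Lambda-|U|\le e\,(\delta^{-1}+\beta^{1/2}).$$
By the gradient estimate for harmonic functions, $\beta(y)$ is at most $C/\delta$ times the average of $|U|$ on $B(y,2\delta)$. Averaging over rotations gives $\langle\beta\rangle_r\le C\,m(r+2\delta)/\delta$. Therefore
$$0\le\langle\Lambda-|U|\rangle_r\le\frac C\delta+C\sqrt{\frac{m(r+2\delta)}\delta}.\tag{4.6}$$
Take $2\delta=(\log m(r))^{-2}$ and apply Borel's lemma to $\log m$. We arrive at
$$-C\ \le\ \int_0^r\frac{n(s)-\Phi(s)}{s^2}\,ds\ \le\ C\sqrt{m(r)}\,\log m(r).\tag{4.7}$$
The lower bound holds for all $r$, and the upper bound outside a set of finite length. Thus the equality $n=\Phi$ holds ball by ball in this averaged sense, with an error of about the square root of the main term $m(r)$.

## 5. Examples

Consider first $k$ unit dipoles with arbitrary positions and orientations, so that $\alpha=0$ and $K_+=K_-=k$. Formula (1.1) gives exactly $k$ vacua.

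For one dipole, $U=1/2r_1-1/2r_2$, where $r_1,r_2$ are the distances to two centres separated by $d$. The normalized mode of [9] has density $d/[\pi r_1r_2(r_1+r_2+d)^2]$, whose Newtonian potential is $2/(r_1+r_2+d)$. Relations (4.1) and (4.2) then give
$$\Lambda=\frac1{2r_1}+\frac1{2r_2}-\frac2{r_1+r_2+d}.$$
In this case the bound $\Lambda\ge|U|$ is the triangle inequality $|r_1-r_2|\le d$.

Next let $U$ be a harmonic polynomial of degree $p\ge1$, with leading part $U_p$. Taking $\delta=r$ in (4.6), we get
$$\int_0^r\frac{n(s)}{s^2}\,ds=m(r)+O\big(r^{(p-1)/2}\big)$$
for all large $r$. Since $n(r)$ is monotone, the leading term may be differentiated:
$$n(r)\sim p\,\langle|U_p|\rangle_1\,r^{p+1}.$$

For $U=Bx_3$ with $B>0$, this can be checked directly. The vacua are the states of the lowest Landau level multiplied by an oscillator ground state in $x_3$. One finds
$$\rho=\frac B{2\pi}\sqrt{\frac B\pi}\,e^{-Bx_3^2},\qquad \Lambda=Bx_3\operatorname{erf}(\sqrt B\,x_3)+\sqrt{\frac B\pi}\,e^{-Bx_3^2},$$
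and $n(r)\sim Br^2/2=\Phi(r)$.
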